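# Brownian yet non-Gaussian diffusion of a light particle in heavy gas at all time scales: Boltzmann equation based analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian yet non-Gaussian diffusion of a light particle in a heavy gas has been explained by averaging the Lorentz gas over a frozen speed [F. Nakai and T. Uneyama, arXiv:2303.13119]. That theory fails once the speed relaxes. We analyze the full hard-sphere collision process. For small mass ratio, we obtain the non-Gaussian parameter uniformly in time, including its $1/t$ decay with a closed-form amplitude, and the limiting displacement distribution. We also determine the tail of the distribution, with sharp constants, in five regimes. The exponent $4/3$ of the frozen-speed theory holds in one of them and gives way to the exponent $3/2$ when speed relaxation matters. At every mass ratio, the long-time distribution has an exponential tail whose decay length is exactly the mean free path.

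## I. Introduction

A mean square displacement (MSD) linear in time does not imply a Gaussian displacement distribution [1]. Such Brownian yet non-Gaussian diffusion is usually modeled by a fluctuating diffusivity [2,3]. Nakai *et al.* [4] found it in kinetic Monte Carlo (KMC) simulations of a light particle in a heavy gas. Nakai and Uneyama [5] explained it by averaging the dilute Lorentz gas over the Maxwell–Boltzmann speed distribution, a description also used in a recent review [6]. Their non-Gaussian parameter (NGP) rises to the plateau $3\pi/8-1$, and their van Hove function has the tail $\exp[-c(x^2/t)^{2/3}]$. Since the speed is frozen, this NGP never decays, whereas the simulated one does. They suggested adding a stochastic process for the speed.

Several ingredients of a complete theory are known. The Fokker–Planck operator for the speed is classical [7], and its coupling to spatial diffusion is the spherical harmonics expansion model [8]. The relation between diffusivity correlations and non-Gaussianity is known when the diffusivity is a prescribed process [2,3]. Displacement statistics have been computed for moving scatterers without recoil, where the particle never thermalizes [9], and for a single-relaxation-time collision model [10]. Exponential tails occur in continuous-time random walks [11], and a single long flight dominates large displacements in some run-and-tumble models [12]. We are not aware of a theory of the hard-sphere mixture that is controlled at all times, or of a determination of its displacement tails.

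In this work, we analyze the process simulated in Refs. [4,5], with no further modeling assumption. There are three main results.

1. For small mass ratio $\mu$, the NGP is given at all times by Eq. (21). After $N\gg1/\mu$ collisions it equals $0.16686\ldots/(\mu N)$ to leading order. The distribution itself is given by Eq. (23).
2. The tail has the five regimes listed in Table I.
3. For every $\mu$, the far tail at long times is exponential, Eq. (34).

## II. Model

A particle of mass $m$ moves in an equilibrium gas of particles of mass $M$, density $\rho$ and temperature $T$. The collision distance is $\sigma$, and $\mu=m/M$. As in Ref. [5], successive collisions are uncorrelated and the initial velocity follows the Maxwellian $P_{\rm MB}$. The units of length and velocity are $\lambda=1/(\pi\rho\sigma^2)$ and $\sqrt{k_BT/m}$. The mean speed is then $\bar v=\sqrt{8/\pi}$.

The velocity $\mathbf V$ of a gas particle is Gaussian with variance $\mu$ per component. Let $\mathbf g=\mathbf v-\mathbf V$ and $\epsilon=\mu/(1+\mu)$. Italic letters denote the lengths of vectors, and hats denote unit vectors. Collisions occur at rate $g$ and give
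$$\mathbf v'=\mathbf U+w\boldsymbol\omega,\qquad \mathbf w=(1-\epsilon)\mathbf g,\qquad \mathbf U=\mathbf v-\mathbf w,\tag{1}$$
where $\boldsymbol\omega$ is uniform on the unit sphere. We write $\mathrm E$ for the average over $\mathbf V$ and $\boldsymbol\omega$ at fixed $\mathbf v$. The equilibrium average is $\langle\cdot\rangle$, and $\|f\|^2=\langle|f|^2\rangle$. The velocity process has the generator $-H$, where
$$Hf=\mathrm E\{g[f(\mathbf v)-f(\mathbf v')]\}=\nu f-Kf,\tag{2}$$
$$\max(v,\sqrt\mu)\le\nu=\mathrm E g\le v+\sqrt{3\mu}.\tag{3}$$
The operator $K$ is bounded and symmetric (Appendix A).

In equilibrium, $\mathbf U$ and $\mathbf w$ are independent Gaussians with variances $\epsilon$ and $1-\epsilon$. A collision resamples the direction of $\mathbf w$. Hence
$$\mathcal E(f)\equiv\langle f^*Hf\rangle=\tfrac12\langle g|f(\mathbf v')-f(\mathbf v)|^2\rangle=\langle g\,\mathrm{Var}_{\boldsymbol\omega}f(\mathbf U+w\boldsymbol\omega)\rangle .\tag{4}$$
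The average $\Pi$ over the direction of $\mathbf v$ commutes with $H$. The Lorentz gas corresponds to $H_0=v(1-\Pi)$.

By isotropy it suffices to study $x(t)=\int_0^tv_x\,dt'$. The NGP is $\alpha(t)=\langle x^4\rangle/(3\langle x^2\rangle^2)-1$. We denote by $\alpha_{\rm L}(t)$ the NGP for $H_0$, which is the explicit result of Ref. [5].

Below, $C$ and $c$ are positive constants independent of $\mu$ and $t$. The relations $a\ll b$ and $a\simeq b$ mean $a/b\to0$ and $a/b\to1$. Except in Sec. III E and Appendix A, $\mu$ is sufficiently small.

## III. Theory and Discussions

### A. Speed relaxation

The two relaxation time scales are expressed by the following inequalities, proved in Appendix B:
$$\mathcal E(f)\ge c\langle\nu|f|^2\rangle\qquad(\Pi f=0),\tag{5}$$
$$\mathcal E(f)\ge c\mu\min_b\langle v|f-b|^2\rangle\qquad(\Pi f=f).\tag{6}$$
A *test function* is a smooth function with compact support away from $\mathbf v=0$. For test functions, Appendix C gives
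$$Hf=H_0f+O(\mu),\qquad Hf=-\mu\mathcal Df+O(\mu^{3/2})\ \text{ if }\Pi f=f,\tag{7}$$
up to polynomial factors in $v$. Here
$$\mathcal D=v\,\partial_v^2+(3-v^2)\,\partial_v\tag{8}$$
is the classical operator [7]. It generates a stationary speed process $Y(\tau)$ on the time scale $\tau=\mu t$.

The nonconstant solution $\int^vy^{-3}e^{y^2/2}dy$ of $\mathcal Df=0$ is not square integrable against the Maxwellian at either end. Both ends are therefore limit point, and test functions form a core for $\mathcal D$. The same holds after subtracting a multiple $k^2v/3$.

We use the Trotter–Kurtz theorem [13] in the following form. Let $-B_n$ generate contraction semigroups on a space, and let $-B$ generate one on a closed subspace. Suppose each $\varphi$ in a core of $B$ admits $\varphi_n\to\varphi$ with $B_n\varphi_n\to B\varphi$. Then $e^{-yB_n}\to e^{-yB}$ strongly on that subspace, locally uniformly in $y$.

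Let $\delta v=v-\bar v$, and let $\varsigma_\mu$ and $\varsigma$ be its spectral measures for $H/\mu$ and $-\mathcal D$. Equation (7) and the theorem give $\varsigma_\mu\to\varsigma$ weakly. Put $\Phi(y)=2(y-1+e^{-y})/y^2$. The path length $S_t=\int_0^tv\,dt'$ has variance $t^2\int\Phi(\gamma\mu t)\,d\varsigma_\mu(\gamma)$. We define
$$A(\tau)=\frac1{\bar v^2}\int\Phi(\gamma\tau)\,d\varsigma(\gamma),\qquad A(0)=\frac{3\pi}8-1 .\tag{9}$$

The decay of $A$ is governed by $\mathcal B=\int\gamma^{-1}d\varsigma=\langle\delta v(-\mathcal D)^{-1}\delta v\rangle$. The operator $\mathcal D/v$ is the radial Ornstein–Uhlenbeck operator in four dimensions. The Laguerre polynomials $l_n=L_n^{(1)}(v^2/2)$ thus form a complete system with
$$\mathcal Dl_n=-2nv\,l_n,\qquad\langle v\,l_nl_j\rangle=\bar v(n+1)\delta_{nj}.$$
Their generating function gives $\sum_n\langle l_n\rangle z^n=(1-z)^{-1/2}$. Hence $\langle\delta v\,l_n\rangle=-\bar v\binom{2n}n4^{-n}$ for $n\ge1$, and
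$$\mathcal B=\frac{\bar v\,c_*}2,\qquad c_*=\sum_{n\ge1}\frac{\binom{2n}n^216^{-n}}{n(n+1)}=1+4\ln2-\frac{4+8G}\pi=0.16686\ldots\tag{10}$$
Here $G$ is Catalan's constant. The sum follows from $\sum_n\binom{2n}n^216^{-n}z^{2n}=2\mathsf K(z)/\pi$ and the elliptic integrals $\int_0^1z\mathsf K\,dz=1$ and $\int_0^1(\mathsf K-\pi/2)\,dz/z=\pi\ln2-2G$ [14]. By dominated convergence, $A(\tau)\simeq c_*/(\bar v\tau)$ as $\tau\to\infty$.

The function $\Phi(\gamma\tau)$ is convex in $\gamma$. It is concave in $1/\gamma$, because $\partial_y^2\Phi(1/y)=-4e^{-z}(e^z-1-z-z^2/2)$ with $z=1/y$. The mass of $\varsigma$ is $3-\bar v^2$ and its first moment is $\bar v$. Jensen's inequality therefore gives
$$\Phi(\gamma_+\tau)\le\frac{A(\tau)}{A(0)}\le\Phi(\gamma_-\tau),\qquad\gamma_+=\frac{\bar v}{3-\bar v^2}\approx3.519,\quad\gamma_-=\frac{3-\bar v^2}{\mathcal B}\approx3.406 .\tag{11}$$
Since $y\Phi(y)$ increases, these elementary bounds differ by less than 3.4% for all $\tau$.

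To control long times we also need $\int\gamma^{-1}d\varsigma_\mu\to\mathcal B$. For isotropic $h$ of zero mean, Eq. (6) and duality give
$$\langle h(H/\mu)^{-1}h\rangle\le C\langle h^2/v\rangle .$$
The Laguerre expansion gives the same bound for $-\mathcal D$. Given $\eta>0$, we can choose an isotropic test function $\varphi$ with $\langle(\delta v+\mathcal D\varphi)^2/v\rangle<\eta^2$. Indeed, any $f$ with $\langle vf^2\rangle<\infty$ that annihilates all $\mathcal D\varphi$ solves $\mathcal Df=0$, and so is constant.

By Eq. (7) and the triangle inequality, $(\int\gamma^{-1}d\varsigma_\mu)^{1/2}$ is within $C\eta+o(1)$ of $[\mathcal E(\varphi)/\mu]^{1/2}$. The latter tends to $\langle v\varphi'^2\rangle^{1/2}$, which is within $C\eta$ of $\mathcal B^{1/2}$. This proves the convergence.

Consequently $(1+\gamma^{-1})\varsigma_\mu$ converges weakly on $(0,\infty)$ without loss of mass. The functions $(1+\tau)\Phi(\gamma\tau)/(1+\gamma^{-1})$, $\tau\ge0$, are uniformly bounded and locally equicontinuous in $\gamma$. We conclude that
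$$\lim_{\mu\to0}\ \sup_{t>0}\,(1+\mu t)\left|\frac{\mathrm{Var}\,S_t}{(\bar vt)^2}-A(\mu t)\right|=0 .\tag{12}$$

### B. Non-Gaussian parameter

We now relate the NGP to $\mathrm{Var}\,S_t$. Let $R_s=(s+H)^{-1}$ with $|\arg s|\le3\pi/4$, and put $a_s=R_sv_x$ and $b_s=v_xa_s$. Time ordering gives the Laplace transforms
$$\mathcal L[\langle x^2\rangle]=\frac{2\langle b_s\rangle}{s^2},\qquad\mathcal L[\langle x^4\rangle]=\frac{24\langle b_sR_sb_s\rangle}{s^2}.\tag{13}$$
We use the norms
$$\|f\|_\pm^2=\langle\nu^{\pm1}(1+v)|f|^2\rangle,\qquad\|f\|_*^2=\langle(1+v^{-1})|f|^2\rangle .$$
Appendix C shows that
$$\|R_sh\|_+\le C\|h\|_-\quad(\Pi h=0),\qquad\|H\hat v_x-v_x\|_-\le C\sqrt\mu ,\tag{14}$$
where $s=0$ is allowed.

It follows that $\|a_s\|_+\le C$ and $\|a_0-\hat v_x\|_+\le C\sqrt\mu$. Since $\nu\ge\sqrt\mu$, we also have $\|a_0\|_-\le C$. The identity $a_s-a_0=-sR_sa_0$ then gives $\|a_s-a_0\|_+\le C|s|$. As $\|v_xf\|_*\le\|f\|_+$, we obtain
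$$\|b_s\|_*\le C,\qquad\|b_s-b_0\|_*\le C|s|,\qquad\|b_0-v_x\hat v_x\|_*\le C\sqrt\mu .\tag{15}$$
In particular, the diffusion coefficient is $D=\langle b_0\rangle=\bar v/3+O(\sqrt\mu)$.

For $\gamma\ge0$ we have $|s+\gamma|\ge c(|s|+\gamma)$. The spectral theorem and Eqs. (5) and (6) thus give
$$|\langle h_1R_sh_2\rangle|\le C\|h_1\|_*\|h_2\|_*\times\begin{cases}1&(\Pi h_i=0),\\(|s|+\mu)^{-1}&(\Pi h_i=h_i,\ \langle h_i\rangle=0).\end{cases}\tag{16}$$
We split $b_s$ into its mean, its isotropic part of zero mean, and the rest. These three subspaces are invariant under $R_s$. By Eq. (15), the second part differs from $\delta v/3$ by $O(\min(1,\sqrt\mu+|s|))$ in the norm $\|\cdot\|_*$. Therefore
$$\langle b_sR_sb_s\rangle=\frac{D^2}s+\frac19\langle\delta v\,R_s\,\delta v\rangle+O\!\left(1+\frac{\sqrt\mu}{|s|+\mu}\right).\tag{17}$$

We invert Eq. (13) on the contour formed by the arc $|s|=1/t$ and the rays $\arg s=\pm2\pi/3$. A transform bounded by a decreasing function $e(|s|)$ contributes at most $Ce(1/t)/t$. Hence
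$$\langle x^2\rangle=2Dt+O(1),\tag{18}$$
$$\langle x^4\rangle=12D^2t^2+\frac43\mathrm{Var}\,S_t+O\!\left(t+\frac{\sqrt\mu\,t^2}{1+\mu t}\right).\tag{19}$$
Since $\mathrm{Var}\,S_t\le Ct^2/(1+\mu t)$, we obtain for large $t$
$$\alpha(t)=\frac{\mathrm{Var}\,S_t}{(\bar vt)^2}+O\!\left(\frac1t+\frac{\sqrt\mu}{1+\mu t}\right).\tag{20}$$

On bounded time intervals, Eq. (7) and the Trotter–Kurtz theorem give $e^{-tH}\to e^{-tH_0}$. The ratios $\langle x^n\rangle/t^n$ are time averages of $n$-point velocity correlations. By stationarity and Hölder's inequality, truncating $v_x$ in these correlations causes a uniformly small error. The ratios therefore converge uniformly, and the limit for $n=2$ is bounded away from zero. Thus $\alpha\to\alpha_{\rm L}$ uniformly on bounded intervals.

Finally, $\alpha_{\rm L}(t)\to A(0)$ as $t\to\infty$ [5]. Treating bounded and diverging sequences of times separately, and using Eqs. (12) and (20) for the latter, we arrive at the first main result:
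$$\boxed{\ \lim_{\mu\to0}\ \sup_{t>0}\,(1+\mu t)\left|\alpha(t)-\alpha_{\rm L}(t)\frac{A(\mu t)}{A(0)}\right|=0 .\ }\tag{21}$$
The factor $1+\mu t$ makes the error small relative to the NGP during its decay as well. In particular, with $N=\bar vt$,
$$\alpha(t)\simeq\frac{1+4\ln2-(4+8G)/\pi}{\mu N}\qquad(\mu\to0,\ \mu N\to\infty).\tag{22}$$
Equations (11) and (21) describe the rise, the plateau and the decay with no adjustable parameter. By Eq. (18), the MSD is linear throughout the last two stages.

### C. Van Hove correlation function

Let $\mu\to0$ and $t\to\infty$, with $\mu t\to\tau\in[0,\infty]$. The characteristic function of $x(t)/\sqrt t$ is $\langle e^{-B}1\rangle$, where $B=tH-ik\sqrt t\,v_x$.

Suppose first that $\tau<\infty$. For an isotropic test function $\varphi$, take
$$\tilde\varphi=\left[1+\frac{ik}{\sqrt t}\hat v_x-\frac{k^2}t\left(\hat v_x^2-\frac13\right)\right]\varphi .$$
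By Eq. (7), the terms of order $\sqrt t$ in $B\tilde\varphi$ cancel up to $O(\mu\sqrt t)\to0$. What remains tends to $(-\tau\mathcal D+k^2v/3)\varphi$. The Trotter–Kurtz theorem gives the limit $\langle e^{\tau\mathcal D-k^2v/3}1\rangle$.

Suppose next that $\tau=\infty$. Put $f_y=e^{-yB}1$ and $\chi=1+ikt^{-1/2}a_0$, so that $B\chi=k^2b_0$. The energy identity gives $2t\int_0^1\mathcal E(f_y)\,dy\le1$. Equations (5), (6) and (15) give $|\langle(b_0-D)f\rangle|\le C[\mathcal E(f)/\mu]^{1/2}$. At fixed $k$, therefore,
$$\partial_y\langle\chi f_y\rangle=-k^2D\langle\chi f_y\rangle+O\big(t^{-1/2}+[\mathcal E(f_y)/\mu]^{1/2}\big).$$
Integration gives $\langle f_1\rangle=e^{-k^2D}+O((\mu t)^{-1/2})$.

By the Feynman–Kac formula, both cases can be written as
$$\big\langle e^{ikx(t)/\sqrt t}\big\rangle\to\big\langle e^{-k^2\bar Y_\tau/3}\big\rangle,\qquad\bar Y_\tau=\frac1\tau\int_0^\tau Y(\tau')\,d\tau' ,\tag{23}$$
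with $\bar Y_0=Y(0)$ and $\bar Y_\infty=\bar v$. The distribution is that of a diffusing diffusivity model with diffusivity $Y/3$. The Gaussian mixture of Ref. [5] is the case $\tau=0$.

### D. Tails of the distribution

Equation (23) does not control rare displacements. For these we study
$$Z(q,t)=\langle e^{qx(t)}\rangle=\langle e^{tL_q}1\rangle,\qquad L_q=qv_x-H,\qquad\Lambda(q)=\sup_{\|f\|=1}\langle fL_qf\rangle .\tag{24}$$
For $|q|\le1$, $L_q$ is self-adjoint and $L_q\le K$. Its semigroup preserves positivity. For any bounded $f\ge0$, we use $1\ge f/\sup f$ and Jensen's inequality to get
$$\ln\frac{\|f\|^2}{\sup f^2}+t\,\frac{\langle fL_qf\rangle}{\|f\|^2}\le\ln Z\le t\Lambda(q).\tag{25}$$
Since $Z$ is even in $q$, we take $q>0$.

**Small $q$.** Let $q\ll\sqrt\mu$. Write a real normalized $f$ as $b+h$, where $b$ is the minimizer in Eq. (6) for $\Pi f$, and abbreviate $\mathcal E=\mathcal E(f)$. Equations (5) and (6) give $|b|\le1+C\sqrt{\mathcal E/\mu}$. They also give $|\langle v_xh^2\rangle|\le C\mathcal E/\sqrt\mu$, because $\langle v_x(\Pi h)^2\rangle=0$. Moreover, $|\langle v_xh\rangle|=|\langle a_0Hh\rangle|\le\sqrt{D\mathcal E}$. Thus
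$$\langle fL_qf\rangle\le2q\sqrt{D\mathcal E}-(1-Cq/\sqrt\mu)\mathcal E\le(1+o(1))\,\bar vq^2/3 .$$
The choice $f=1+q\hat v_x$ in Eq. (25) gives the matching lower bound on $\ln Z$ when $tq^2\gg1$.

**Larger $q$.** Let $\sqrt\mu\ll q\ll1$. Let $\kappa$ be the symmetric kernel of $P_{\rm MB}^{1/2}KP_{\rm MB}^{-1/2}$. Appendix A gives the exact representation
$$\int\kappa(\mathbf v,\mathbf v')f(\mathbf v')\,d\mathbf v'=(1+\mu)^2\,\mathrm E\big[g\,e^{-\mu|\mathbf v^\circ-\mathbf v|^2/8}f(\mathbf v^\circ)\big],\qquad\mathbf v^\circ=\mathbf V+g\boldsymbol\omega .\tag{26}$$
The average of the exponential over $\boldsymbol\omega$ is $\theta(\mu g^2)$, where $\theta(y)=2(1-e^{-y/2})/y$.

We take the Lorentz gas eigenfunction
$$\phi=\frac1{1+\ell-q\hat v_x},\qquad\ell=q\coth q-1\simeq\frac{q^2}3 .$$
Its angular average is 1. Both $\phi-1$ and its Lipschitz constant on the sphere are $O(q)$. For $f=P_{\rm MB}^{-1/2}\phi\eta$, the symmetry of $\kappa$ gives
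$$\langle fL_qf\rangle=\int Q\phi^2\eta^2-\frac12\iint\kappa\,\phi\phi'(\eta-\eta')^2,\qquad Q=qv_x-\nu+\frac1\phi\int\kappa\phi' ,\tag{27}$$
where primes denote values at $\mathbf v'$.

We evaluate $Q$ with Eq. (26). Since $|\hat{\mathbf v}^\circ-\boldsymbol\omega|\le2V/g$, we have $\mathrm E[g\phi(\hat{\mathbf v}^\circ)]=\nu+O(q\sqrt\mu)$. The exponential factor subtracts $(1+O(q))\,\mathrm EJ(g)$, where $J(v)=v[1-\theta(\mu v^2)]$. The bound $|J'(v)|\le C\sqrt\mu\,v$ gives $\mathrm EJ(g)=J(v)+O(\mu(1+v))$. Therefore, uniformly in $\mathbf v$,
$$Q=\ell v-(1+O(q))J(v)+O(\mu v+q\sqrt\mu).\tag{28}$$
Here $J(v)\le\mu v^3/4$, with asymptotic equality as $\mu v^2\to0$.

Equation (27) implies $\Lambda\le\sup Q$. The function $1-\theta$ increases from zero, so $Q$ can exceed $Cq\sqrt\mu$ only where $\mu v^2=O(q^2)$. Hence
$$\Lambda(q)\le(1+o(1))\max_v\left(\frac{q^2v}3-\frac{\mu v^3}4\right)=(1+o(1))\frac{4q^3}{27\sqrt\mu}.\tag{29}$$

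For a lower bound, choose $\eta=\max(0,1-|v-v_*|)$ with $v_*\gg1$. Since $|v^\circ-v|\le2V$, the double integral in Eq. (27) is at most $C\mu v_*\|f\|^2$. Equation (25) gives
$$\ln Z\ge(1-o(1))\frac{tq^2v_*}3-(1+o(1))\left(\frac{t\mu v_*^3}4+\frac{v_*^2}2\right).\tag{30}$$
The term $v_*^2/2$ is the cost of starting fast, which is the only cost in the frozen-speed theory. The term $t\mu v_*^3/4$ is the cost of staying fast against recoil.

If $qt\sqrt\mu\gg1$, we take $v_*=2q/(3\sqrt\mu)$. Then $v_*^2/2$ is negligible, and Eq. (30) matches Eq. (29). If $qt\sqrt\mu\ll1$ and $tq^2\gg1$, we take $v_*=tq^2/3$. Then the recoil term is negligible, and Appendix D gives the matching upper bound. In summary, as $\mu\to0$,
$$\ln Z\simeq\begin{cases}\bar vtq^2/3&t^{-1/2}\ll q\ll\mu^{1/2},\\ t^2q^4/18&t^{-1/2}\ll q\ll\min(1,\mu^{-1/2}t^{-1}),\\ 4tq^3/(27\sqrt\mu)&\max(\mu^{1/2},\mu^{-1/2}t^{-1})\ll q\ll1 .\end{cases}\tag{31}$$

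We convert these into probabilities with the Gärtner–Ellis theorem [15]. Suppose $n=q_0X\to\infty$ and $n^{-1}\ln Z(yq_0,t)\to\Psi(y)$ for all real $y$, with $\Psi$ even, differentiable and superlinear. The theorem gives $-\ln\Pr[x(t)\ge X]\simeq n\sup_y[y-\Psi(y)]$. The choices $q_0=X/t$, $(X/t^2)^{1/3}$ and $\mu^{1/4}(X/t)^{1/2}$ in the three lines of Eq. (31) give rows (a)–(c) of Table I.

**Single flights.** Let $X\ge t$. A flight with no collision, with $v_x\in[X/t,X/t+1]$ and bounded transverse velocity, gives
$$\Pr[x(t)\ge X]\ge c\exp[-X-(X/t+1)^2/2-Ct].$$
There are two upper bounds. Equation (25) at $q=1$ and Eq. (A2) give $\Pr\le\exp(-X+Ct/\sqrt\mu)$. Jensen's inequality in time gives $Z\le e^{q^2t^2/2}$ for all $q$, and so $\Pr\le\exp(-X^2/2t^2)$. These bounds match the lower bound in rows (d) and (e), respectively.

This proves the second main result.

**Table I.** Tail of the displacement distribution as $\mu\to0$ and $t\to\infty$, at any relative rate.

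| | Range of $X$ | $-\ln\Pr[x(t)\ge X]\simeq$ |
|---|---|---|
| (a) | $t^{1/2}\ll X\ll\mu^{1/2}t$ | $3X^2/(4\bar vt)$ |
| (b) | $t^{1/2}\ll X\ll\min(t^2,\ \mu^{-3/2}t^{-1})$ | $3(9/128)^{1/3}(X^2/t)^{2/3}$ |
| (c) | $\max(\mu^{1/2}t,\ \mu^{-3/2}t^{-1})\ll X\ll\mu^{-1/2}t$ | $\mu^{1/4}X^{3/2}t^{-1/2}$ |
| (d) | $\mu^{-1/2}t\ll X\ll t^2$ | $X$ |
| (e) | $t^2\ll X$ | $X^2/(2t^2)$ |

Apart from their boundaries, these ranges cover all $X\gg t^{1/2}$. With increasing $X$, the order is:

- (b), (e) for $t\ll\mu^{-1/2}$;
- (b), (c), (d), (e) for $\mu^{-1/2}\ll t\ll\mu^{-1}$;
- (a), (c), (d), (e) for $t\gg\mu^{-1}$.

Row (b) is the exponent of Refs. [4,5], now with its range of validity. In row (c), the true exponent exceeds it by the diverging factor $c(\mu^{3/2}Xt)^{1/6}$. The frozen-speed tail therefore already fails for $t\gg\mu^{-1/2}$, long before the NGP leaves its plateau. The reason is that large displacements require high speeds, and a speed $v$ relaxes in a time of order $1/(\mu v)$.

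### E. Exponential tail at any mass ratio

We now fix any $\mu>0$. For $q>1$, a nonnegative trial function concentrated near $\mathbf v=y\mathbf e_x$ gives $\Lambda(q)\ge(q-1)y-O(1)$. Thus $\Lambda(q)=\infty$ for $|q|>1$. This threshold is the counterpart of the bound on the inverse diffusion length in neutron thermalization [16]. We claim that, for $u\ge0$,
$$\lim_{t\to\infty}-\frac1t\ln\Pr[x(t)\ge ut]=I(u)\equiv\max_{0\le q\le1}[qu-\Lambda(q)].\tag{32}$$
Equation (25) and Chebyshev's inequality give the upper bound on the probability.

For the lower bound we use the Donsker–Varadhan change of measure [17]. Let $f$ be continuous, positive, normalized, and constant outside a ball. Multiply the jump rates by $f(\mathbf v')/f(\mathbf v)$ and start from the distribution $f^2P_{\rm MB}$. The new process is stationary, and it is ergodic because its kernel is positive. The likelihood of the original process relative to the new one is
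$$\frac1{f(\mathbf v(0))f(\mathbf v(t))}\exp\left(-\int_0^t\frac{Hf}f\,dt'\right).$$
By the ergodic theorem, $\Pr[x(t)\ge ut]\ge e^{-t\mathcal E(f)-o(t)}$ whenever $\langle v_xf^2\rangle>u$.

Let $\tilde I(u)$ be the infimum of $\mathcal E(f)$ over such $f$ with $\langle v_xf^2\rangle=u$. By Eq. (4), $\mathcal E$ is convex in $f^2$. Hence $\tilde I$ is convex and finite on the real line, and so continuous. Its Legendre transform is $\Lambda$, because $\mathcal E(|f|)\le\mathcal E(f)$ and these $f$ are dense among normalized nonnegative functions in the norm $\langle\nu f^2\rangle^{1/2}$. Therefore $\tilde I=I$ for $u\ge0$, which proves Eq. (32).

It remains to show that the maximum in Eq. (32) reaches $q=1$ at a finite $u$. Since $K$ is compact (Appendix A) and $\nu-v_x\ge0$, Weyl's theorem places the essential spectrum of $L_1$ in $(-\infty,0]$. The trial function $1+\delta\,v_x$ with small $\delta>0$ shows that $\Lambda(1)>0$. Hence $\Lambda(1)$ has a normalized eigenfunction $f_1\ge0$, and $\Lambda(1)f_1\le Kf_1$ pointwise.

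We multiply this inequality by $vf_1$ and average. Equation (26) and $v,v^\circ\le g+V$ give
$$\Lambda(1)\langle vf_1^2\rangle\le\sup_{\mathbf v}\int\frac{v+v'}2\,\kappa\,d\mathbf v'\le(1+\mu)^2\left(\frac2\mu+\sqrt6\right).\tag{33}$$
Thus $u_c=\langle v_xf_1^2\rangle$ is finite. Using $f_1$ as a trial function gives $\Lambda(q)\ge\Lambda(1)-(1-q)u_c$. For $u\ge u_c$, the maximum in Eq. (32) is therefore attained at $q=1$.

Restoring $\lambda$, we obtain the third main result. For every mass ratio and every $u\ge u_c$,
$$\boxed{\ \Pr[x(t)\ge X]=\exp\left[-\frac X\lambda+\Lambda(1)\,t+o(t)\right],\qquad X=ut,\quad t\to\infty .\ }\tag{34}$$
The decay length is independent of the masses and the temperature. The interpretation is the same as in Ref. [12]: the excess distance can be covered in one fast flight. Such a flight takes a negligible fraction of the time, and it survives over a length $d$ with probability about $e^{-d/\lambda}$.

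## IV. Conclusion

We analyzed the diffusion of a light particle in a heavy gas with speed relaxation included. The NGP is given uniformly in time by Eq. (21), which supplies the decay missing from the Lorentz gas theory. The displacement tail has five regimes, among them a $3/2$ law caused by recoil. An exponential tail on the scale of the mean free path exists at every mass ratio.

These results concern the Markovian collision process, so they exclude long-time tails from repeated collisions. We have not obtained a convergence rate in Eq. (21), the prefactors of the tails, or the crossover functions between the rows of Table I.

## Appendix A: Collision kernel

Write $\mathbf v'=\mathbf v-p\mathbf n$, where $\mathbf n$ is the collision normal and $p=2\mathbf g\cdot\mathbf n/(1+\mu)>0$. The rate per unit solid angle is $\mathbf g\cdot\mathbf n/\pi$. Put $\Delta=(v'^2-v^2)/2$. Then $\mathbf V\cdot\mathbf n=-\Delta/p-\mu p/2$, and the rate density in $\mathbf v'$ is
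$$W=\frac{(1+\mu)^2}{4\pi p\sqrt{2\pi\mu}}\exp\left(-\frac{\Delta^2}{2\mu p^2}-\frac\Delta2-\frac{\mu p^2}8\right),\qquad\kappa=We^{\Delta/2}.\tag{A1}$$
The same calculation for the recoil-free rule $\mathbf v\to\mathbf v^\circ$, studied in Ref. [9], gives $W^\circ=(4\pi p\sqrt{2\pi\mu})^{-1}e^{-\Delta^2/(2\mu p^2)}$. Thus $\kappa=(1+\mu)^2e^{-\mu p^2/8}W^\circ$, which is Eq. (26).

Since $g\theta(\mu g^2)\le\min(g,2/(\mu g))$, the Schur test gives
$$\Lambda(1)\le\|K\|\le(1+\mu)^2\sqrt{2/\mu}.\tag{A2}$$
The row integrals of $\kappa$ tend to zero as $v\to\infty$, and $\kappa$ restricted to bounded $v$ is square integrable. Hence $K$ is a norm limit of Hilbert–Schmidt operators, and is compact.

## Appendix B: Relaxation inequalities

Spectral gaps for this operator were obtained in Ref. [18]. Here we need weighted versions with the correct order in $\mu\le1$.

In Eq. (4), we bound the variance below by one quarter of the mean square change under the reflection $w_1\to-w_1$. We also use $g\ge|\mathbf v_\perp-\mathbf V_\perp|$, where $\perp$ denotes components 2 and 3. At fixed $\mathbf v_\perp$, the average of this lower bound is at least $\max(v_\perp,\sqrt\mu)$.

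The variables $U_1\pm w_1$ are standard Gaussians with correlation $2\epsilon-1\le0$, independent of the transverse variables. Expand $f$ in orthonormal Hermite polynomials of $v_1$, with coefficients $f_n(\mathbf v_\perp)$. Then
$$\mathcal E(f)\ge\frac12\Big\langle\max(v_\perp,\sqrt\mu)\sum_{n\ge1}[1-(2\epsilon-1)^n]\,|f_n|^2\Big\rangle .\tag{B1}$$
The square bracket is at least 1 for odd $n$, and at least $\mu$ for even $n$.

*Proof of Eq. (5).* By rotation invariance, it suffices to treat one spherical harmonic of each degree $j\ge1$. Put $(v_1,v_2)=v\sin\vartheta\,(\sin\zeta,\cos\zeta)$ and $f=\varphi(v)\sin^j\vartheta\,\sin j\zeta$. This $f$ is odd in $v_1$. Since $v_\perp\ge v\cos^2\zeta$, we have $\langle v_\perp|f|^2\rangle\ge\langle v|f|^2\rangle/4$. Equations (B1) and (3) give Eq. (5).

*Proof of Eq. (6).* For isotropic $f$, Eq. (B1) gives $\mathcal E(f)\ge(\mu/2)\langle v_\perp\mathrm{Var}_{v_1}f\rangle$. Under the weight $v_\perp$, the variable $v_\perp^2$ is chi-squared with three degrees of freedom. Thus $v$ becomes the length of a standard Gaussian vector $\mathbf y\in\mathbb R^4$.

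The Efron–Stein inequality [19] bounds a variance by the sum of the mean conditional variances in the independent coordinates. By symmetry, the mean of $\mathrm{Var}_{y_1}f(y)$ is at least $\mathrm{Var}f(y)/4$. The law of $y$ is also the Maxwell speed law weighted by $v$, so $\mathrm{Var}f(y)=\min_b\langle v|f-b|^2\rangle/\bar v$. This proves Eq. (6) with $c=\pi/32$.

## Appendix C: Small mass ratio estimates

*Proof of Eq. (7).* Suppose that $f$ vanishes for $v<4r$. The event $V>r/2$ contributes an amount exponentially small in $1/\mu$. Outside this event, the integrand in Eq. (2) vanishes for $v<r$, because $v'\le v+2V$. For $v\ge r$ it is smooth in $(\mathbf V,\mu)$, with polynomially bounded derivatives. Taylor expansion and $\mathrm E\mathbf V=0$ give $Hf=H_0f+\mu H_1f+O(\mu^{3/2})$.

For isotropic test functions $f$ and $h$, the covariance over $\boldsymbol\omega$ in Eq. (4) is $f'(w)h'(w)U^2/3+O(U^3)$. Hence $\langle hH_1f\rangle=\langle vh'f'\rangle=-\langle h\mathcal Df\rangle$, which identifies $H_1f$.

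*Proof of Eq. (14).* From $|\hat{\mathbf v}'-\boldsymbol\omega|\le2U/w$ and $U\le\mu v+V$, we get $|H\hat v_x-v_x|\le C(\sqrt\mu+\mu v)$. This gives the second estimate.

For the first, put $f=R_sh$ and $\psi=\sqrt{1+v}$. Since $K$ is bounded, $\|\nu f\|<\infty$, so all the terms below are finite. We have
$$\langle\psi^2f^*h\rangle=s\|\psi f\|^2+\mathcal E(\psi f)+\iint P_{\rm MB}W\,\psi(\psi'-\psi)f^*f' ,$$
where primes denote values at $\mathbf v'$. Note that $|\psi(\psi'-\psi)|\le|v'-v|\le2U$ and $\mathrm E[gU]\le C\sqrt\mu\,\nu(1+v)$. By detailed balance, the last term is at most $C\sqrt\mu\|f\|_+^2$ in modulus. By Eq. (5), the sum of the first two terms has modulus at least $c\|f\|_+^2$. The left side is at most $\|f\|_+\|h\|_-$. The estimate follows for small $\mu$.

## Appendix D: Upper bound for a nearly frozen speed

Assume $q\ll1$, $tq^2\gg1$ and $qt\sqrt\mu\ll1$. These imply $\mu\ll q^2$. For $0\le\beta\le tq^2$ we also have $\beta\sqrt\mu\ll q$. We estimate $L_q$ acting on $\phi e^{\beta v}$.

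Since $\mathbf v'=\epsilon\mathbf v+(1-\epsilon)\mathbf v^\circ$, we have
$$\beta(v'-v)\le y\equiv(1-\epsilon)\beta(v^\circ-v),\qquad|y|\le2\beta V .$$
The average of $v^\circ$ over $\boldsymbol\omega$ is at most $g+V^2/(2g)$. Together with $\nu\ge v$, this gives $\mathrm E[g(v^\circ-v)]\le9\mu/2$. The inequality $e^y-1\le y+y^2e^{|y|}$ then yields
$$\mathrm E\big[g\phi(\hat{\mathbf v}')(e^{\beta(v'-v)}-1)\big]\le C\big[\beta\mu+(q\beta\sqrt\mu+\beta^2\mu)\nu\big].$$
Also, $\mathrm E[g\phi(\hat{\mathbf v}')]=\nu+O(q\sqrt\mu+q\mu v)$. Therefore
$$L_q(\phi e^{\beta v})\le(\ell_1v+Cq\sqrt\mu)\,\phi e^{\beta v},$$
with some $\ell_1\simeq q^2/3$ independent of $\beta$.

It follows that $\phi\exp[qx(t')+\ell_1(t-t')v-Cq\sqrt\mu\,t']$, evaluated along the path for $t'\le t$, is a nonnegative local supermartingale. Hence $Z\le Ce^{Cqt\sqrt\mu}\langle e^{\ell_1tv}\rangle$. This gives $\ln Z\le(1+o(1))\,t^2q^4/18$, as required in Eq. (31).
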